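# A short proof of the characterization of Parovičenko median spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubiś, Kucharski and Turek characterized κ-Parovičenko compact median spaces by three conditions on clopen halfspaces. We derive their theorem from one elementary extension lemma, without inverse limits, zero-dimensional covers or subbase theory. The proof does not require κ to be regular. We also correct the statement for κ = ω.

## 1. The theorem

### Definitions

Let $m(a,b,c)$ be the middle one of three reals, and define $m$ coordinatewise on cubes $[0,1]^I$. A *compact median space* is a nonempty closed set $X\subseteq[0,1]^I$ that is *median-closed*, that is, closed under $m$.

This agrees with the definition in [KKT] by the classical representation theorem of van Mill and Wattel [MW]: a compact Hausdorff space with a normal binary closed subbase embeds in a cube by a continuous median-preserving map. That theorem is also used in [KKT]. We need it only to identify the two definitions, and we assume nothing else about median spaces.

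The *segment* between $a,b\in X$ is
$$[a,b]=\{x\in X: m(a,b,x)=x\}=\{m(a,b,x):x\in X\}.$$
It consists of the points of $X$ lying coordinatewise between $a$ and $b$. A set is *convex* if it contains $[a,b]$ whenever it contains $a$ and $b$. A *halfspace* is a convex set with convex complement, and $\mathcal H(X)$ is the family of clopen halfspaces.

A *morphism* is a continuous map preserving $m$, and an *epimorphism* is a surjective morphism. A family is *linked* if any two of its members, possibly equal, meet. The intersection of the empty family is the whole space.

Fix an infinite cardinal $\kappa$, and call a set *small* if it has cardinality $<\kappa$. We write $w(X)$ for weight, so $w(X)<\omega$ means that $X$ is finite.

**Theorem.** *For a compact median space $P$, the following are equivalent.*

**(a)** *$P$ is $\kappa$-Parovičenko: for all epimorphisms $q:P\to L$ and $f:K\to L$ with $w(K),w(L)<\kappa$, there is an epimorphism $g:P\to K$ with $f\circ g=q$.*

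**(b)** *If $f:P\to K$ is an epimorphism, $w(K)<\kappa$, and $K=E\cup F$ with $E,F$ closed and convex, then some $H\in\mathcal H(P)$ satisfies $f[H]=E$ and $f[P\setminus H]=F$.*

**(c)** *$P$ satisfies the following three conditions and, if $\kappa>\omega$, is zero-dimensional.*

- **(M1)** *If $\mathcal A,\mathcal B\subseteq\mathcal H(P)$ are small and $\bigcup\mathcal A$ is disjoint from $\bigcup\mathcal B$, then some clopen halfspace contains $\bigcup\mathcal A$ and misses $\bigcup\mathcal B$.*
- **(M2)** *If $\mathcal A\subseteq\mathcal H(P)$ is small and linked, then $\bigcap\mathcal A$ contains a nonempty clopen halfspace.*
- **(M3)** *Every nonempty clopen halfspace contains two disjoint nonempty clopen halfspaces.*

For uncountable regular $\kappa$, this is exactly the main theorem of [KKT] (Theorem 4.4 there), a median analogue of the characterization of classical Parovičenko spaces.

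The statement in [KKT] also allows $\kappa=\omega$ and requires zero-dimensionality in (c) in that case too. Section 5 shows that (a) does not then imply zero-dimensionality. Every other assertion of the original statement follows from the theorem above.

### Previous work and what is new

The proof in [KKT] is the only earlier proof I know, although I could not search the later literature. It runs (a)⇒(c)⇒(b)⇒(a) and uses:

- an inverse-limit decomposition into one-step splittings, and a relative version of it (Theorem 3.3, Lemma 3.4);
- zero-dimensional covers of the same weight (Lemma 4.1);
- separation of closed convex sets by clopen halfspaces (Lemma 3.5, quoted from [K]);
- results on normal subbases for a convexity (Lemma 3.6 and [K, Corollary V.1.3]);
- a separate test space for each of (M1)–(M3), including the superextension $\lambda3$.

We prove (a)⇒(b)⇒(c)⇒(a). The new step is Lemma 4: under (M1), any small, pairwise consistent set of requirements "$g[H]\subseteq C$" is satisfied by a morphism $g$. Surjectivity and the equation $f\circ g=q$ can both be forced by such requirements, so (c)⇒(a) takes one application of the lemma. Of the tools listed above, we retain only one test space and the separation of two *points*, which we prove.

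The test space, the quotient by a family of halfspaces, and the idea of placing halfspaces in fibres over a dense set come from [KKT]. Lemmas 1–3 are standard (for the first two, see [V] and [K]). Lemma 4 is modelled on Sikorski's one-step extension of Boolean homomorphisms [S] and on the usual way of defining maps by linked families in the theory of supercompact spaces [V].

## 2. Preliminaries

The following facts are immediate from the definitions.

**(E1)** Singletons and segments are closed and convex. Convexity is preserved by intersections, products, preimages under morphisms, and images under epimorphisms.

**(E2)** A union of two convex sets is median-closed, because two of any three of its points lie in the same set. For the same reason, the characteristic function of a clopen halfspace is a morphism.

**(E3)** For $y\ne z$ in $X$, there is a cover $X=E\cup F$ by nonempty closed convex sets with $y\notin F$ and $z\notin E$. Indeed, choose a coordinate $i$ and a real $t$ strictly between $y_i$ and $z_i$, and take $\{x:x_i\le t\}$ and $\{x:x_i\ge t\}$ in the appropriate order.

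**Lemma 1 (Helly property).** *A linked family of closed convex subsets of a compact median space has a common point.*

*Proof.* By compactness it suffices to treat finite families $C_1,\dots,C_n$. The case $n\le2$ is trivial. For $n\ge3$, induction gives $x_i\in\bigcap_{j\ne i}C_j$ for $i=1,2,3$. Each $C_j$ contains at least two of $x_1,x_2,x_3$, so it contains $m(x_1,x_2,x_3)$. ∎

**Lemma 2.** *Clopen halfspaces separate the points of a zero-dimensional compact median space $X$.*

*Proof.* Let $a\neq b$, and let $U$ be a clopen set containing $a$ but not $b$. By compactness and Zorn's lemma, there is a minimal closed convex set $C\subseteq[a,b]$ meeting both $U$ and $X\setminus U$.

Pick $u\in C\cap U$ and $v\in C\setminus U$. For any $u'\in C\cap U$, minimality gives $[u,v]=C=[u',v]$, so $u'=m(u,u',v)=u$. By symmetry, $C=\{u,v\}$.

Choose $i$ and $t$ with $t$ strictly between $u_i$ and $v_i$, and hence strictly between $a_i$ and $b_i$. No $x\in X$ has $x_i=t$, since otherwise $m(u,v,x)\in\{u,v\}$ would have $i$-th coordinate $t$. So $\{x:x_i<t\}$ is a clopen halfspace separating $a$ and $b$. ∎

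**Lemma 3.** *Let $q:X\to L$ be a continuous map of compact Hausdorff spaces, with $w(L)<\kappa$. Every cover of $\{(x,x'):q(x)\ne q(x')\}$ by open subsets of $X^2$ has a small subcover.*

*Proof.* Fix a small base of $L$. The given set is the union of the compact sets $q^{-1}(\overline U)\times q^{-1}(\overline V)$, where $U,V$ are basic sets with disjoint closures. Take a finite subcover for each. ∎

## 3. The extension lemma

Let $P$ and $K$ be compact median spaces. A *requirement* is a pair $(H,C)$, where $H\in\mathcal H(P)$ and $C\subseteq K$ is nonempty, closed and convex. A set of requirements is *consistent* if any two of its members $(H,C)$ and $(H',C')$ satisfy
$$H\cap H'\ne\emptyset\ \Longrightarrow\ C\cap C'\ne\emptyset .$$

**Lemma 4.** *Suppose that $P$ satisfies (M1) and $w(K)<\kappa$. For every small consistent set $\mathcal S$ of requirements, there is a morphism $g:P\to K$ with $g[H]\subseteq C$ for all $(H,C)\in\mathcal S$.*

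*Proof.* Apply Lemma 3 to the identity of $K$ and the open sets $(K\setminus F)\times(K\setminus E)$ given by (E3). We obtain $\lambda<\kappa$ and covers $K=E_\alpha\cup F_\alpha$, for $\alpha<\lambda$, by nonempty closed convex sets such that
$$y\ne z\ \Longrightarrow\ y\notin F_\alpha\text{ and }z\notin E_\alpha\text{ for some }\alpha. \tag{1}$$

For each $\alpha<\lambda$ in turn, we add two requirements $(G_\alpha,E_\alpha)$ and $(P\setminus G_\alpha,F_\alpha)$ while preserving consistency. Let $\mathcal S_\alpha$ consist of $\mathcal S$ and the requirements added before stage $\alpha$. This set is small. It is consistent, also at limit stages, because consistency involves only two requirements at a time. Put
$$\mathcal A=\{H:(H,C)\in\mathcal S_\alpha,\ C\cap F_\alpha=\emptyset\},\qquad
\mathcal B=\{H:(H,C)\in\mathcal S_\alpha,\ C\cap E_\alpha=\emptyset\}.$$
A subset of $K$ missing $F_\alpha$ is disjoint from one missing $E_\alpha$. By consistency, $\bigcup\mathcal A$ is therefore disjoint from $\bigcup\mathcal B$.

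By (M1), choose $G_\alpha\in\mathcal H(P)$ containing $\bigcup\mathcal A$ and missing $\bigcup\mathcal B$. This says exactly that both new requirements are consistent with the old ones. They are consistent with each other because their halfspaces are disjoint.

Let $\mathcal S_\lambda$ be the final set. For $x\in P$, the family $\{C:(H,C)\in\mathcal S_\lambda,\ x\in H\}$ is linked. By Lemma 1, choose $g(x)$ in its intersection. Then $g$ satisfies every requirement, so its graph lies in
$$\Gamma=\bigcap_{\alpha<\lambda}\Big((G_\alpha\times E_\alpha)\cup\big((P\setminus G_\alpha)\times F_\alpha\big)\Big).$$
By (1), $\Gamma$ cannot contain both $(x,y)$ and $(x,z)$ with $y\ne z$. Hence $\Gamma$ *is* the graph of $g$. Since $\Gamma$ is closed and $K$ is compact, $g$ is continuous. Since $\Gamma$ is median-closed by (E2), $g$ preserves $m$. ∎

## 4. Proof of the theorem

### (a)⇒(b)

By (E2), $K'=(E\times\{0\})\cup(F\times\{1\})$ is a compact median space. It has weight $<\kappa$, and its projection onto $K$ is an epimorphism. By (a), $f$ lifts to an epimorphism $g:P\to K'$. Take $H=g^{-1}(E\times\{0\})$.

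### (b)⇒(c)

For a small family $\mathcal F\subseteq\mathcal H(P)$, the characteristic functions of its members define an epimorphism $f$ from $P$ onto a space $K\subseteq\{0,1\}^{\mathcal F}$ of weight $<\kappa$.

*(M1).* Take $\mathcal F=\mathcal A\cup\mathcal B$ and
$$E=\{y\in K:y_B=0\text{ for all }B\in\mathcal B\},\qquad
F=\{y\in K:y_A=0\text{ for all }A\in\mathcal A\}.$$
These closed convex sets cover $K$, since $\bigcup\mathcal A$ and $\bigcup\mathcal B$ are disjoint. The halfspace given by (b) misses $\bigcup\mathcal B$, and its complement misses $\bigcup\mathcal A$.

*(M2).* Take $\mathcal F=\mathcal A$. Lemma 1 gives $x\in\bigcap\mathcal A$, and then $\bigcap\mathcal A=f^{-1}(f(x))$. Applying (b) to $E=\{f(x)\}$ and $F=K$ gives $H\in\mathcal H(P)$ with
$$\emptyset\ne H\subsetneq\bigcap\mathcal A. \tag{2}$$
The inclusion is strict because $f(x)\in f[P\setminus H]$.

*(M3).* Let $A\in\mathcal H(P)$ be nonempty. Apply (2) to $\{A\}$ to get a nonempty $H\subsetneq A$. Apply it again to the linked family $\{A,P\setminus H\}$ to get the second halfspace.

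*Zero-dimensionality for $\kappa>\omega$.* Given distinct $a,b\in P$, choose a coordinate map $f$ and a real $t$ with, say, $f(a)<t<f(b)$. The space $K=f[P]\subseteq[0,1]$ has weight $<\kappa$. Applying (b) to $E=K\cap[0,t]$ and $F=K\cap[t,1]$ gives a clopen set containing $a$ but not $b$. As $P$ is compact, it is zero-dimensional.

### (c)⇒(a)

Let $q:P\to L$ and $f:K\to L$ be as in (a).

**Step 1: the fibres of $q$.** If $q(x)\ne q(x')$, then some $H\in\mathcal H(P)$ contains $x$ but not $x'$. For $\kappa>\omega$ this is Lemma 2. For $\kappa=\omega$, apply Lemma 2 to the finite space $L$ and take a preimage. By Lemma 3, applied to the open sets $H\times(P\setminus H)$, a small family $\mathcal G$ of nonempty clopen halfspaces suffices for all such pairs $(x,x')$.

For every $z\in L$,
$$q^{-1}(z)=\bigcap\{P\setminus H: H\in\mathcal G,\ z\notin q[H]\}. \tag{3}$$
The inclusion $\subseteq$ is clear. If $x$ belongs to the right side, then every $H\in\mathcal G$ containing $x$ meets $q^{-1}(z)$. By Lemma 1, some $x'\in q^{-1}(z)$ lies in all these $H$. The choice of $\mathcal G$ gives $q(x)=q(x')=z$.

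**Step 2: each fibre contains $\kappa$ pairwise disjoint nonempty clopen halfspaces.** Fix $z\in L$. For $\alpha<\kappa$, recursively choose disjoint nonempty $U_\alpha,V_\alpha\in\mathcal H(P)$ inside
$$q^{-1}(z)\cap\bigcap_{\beta<\alpha}V_\beta .$$
This set is nonempty by compactness, since the $V_\beta$ form a decreasing chain in the nonempty fibre. By (3), it is the intersection of a small, necessarily linked, family of clopen halfspaces. So (M2) and (M3) provide $U_\alpha$ and $V_\alpha$. The sets $U_\alpha$ are pairwise disjoint.

**Step 3: the lift.** Let $D$ be a small dense subset of $K$. By Step 2, and because distinct fibres are disjoint, we can choose pairwise disjoint nonempty clopen halfspaces $W_d\subseteq q^{-1}(f(d))$ for $d\in D$. Consider the small set of requirements
$$\big(H,\ f^{-1}(q[H])\big)\quad(H\in\mathcal G),\qquad\qquad \big(W_d,\{d\}\big)\quad(d\in D).$$
It is consistent:

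- If $x\in H\cap H'$, then $f^{-1}(q[H])$ and $f^{-1}(q[H'])$ both contain the nonempty set $f^{-1}(q(x))$.
- If $x\in H\cap W_d$, then $f(d)=q(x)$, so $d\in f^{-1}(q[H])$.
- If $d\ne d'$, then $W_d\cap W_{d'}=\emptyset$.

Lemma 4 gives a morphism $g:P\to K$ satisfying these requirements. Its image is compact and contains $D$, so $g$ is onto.

Finally, let $x\in P$ and $z=f(g(x))$. The requirements give $z\in q[H]$ whenever $x\in H\in\mathcal G$, so $q(x)=z$ by (3). Hence $f\circ g=q$. ∎

## 5. Why the case κ = ω needs the correction

This section is not used in the proof. We construct a space that satisfies (b), and hence (a), for $\kappa=\omega$, but is not zero-dimensional. The argument for zero-dimensionality in [KKT, Lemma 4.2] uses $[0,1]$ as a test space, which requires $\kappa>\omega$.

Define finite median spaces $K_n\subseteq\{0,1\}^n$ by taking $K_0$ to be a point and
$$K_{n+1}=(E_n\times\{0\})\cup(F_n\times\{1\}),$$
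where $K_n=E_n\cup F_n$ is a cover by two convex sets. Each $K_j$ has only finitely many such covers. Treating them in a queue, we arrange that every one of them pulls back to $(E_n,F_n)$ for some $n\ge j$. Put
$$P=\{x\in\{0,1\}^\omega:(x_0,\dots,x_{n-1})\in K_n\text{ for all }n\}\times[0,1].$$
This compact median space projects onto every $K_n$ and is not zero-dimensional.

Let $f:P\to K$ be an epimorphism onto a finite space, and let $K=E\cup F$ with $E,F$ convex. By connectedness of $[0,1]$ and compactness, $f(x,t)$ depends only on finitely many coordinates of $x$. So $f$ factors through an epimorphism $K_j\to K$ for some $j$, and $(E,F)$ pulls back to $(E_n,F_n)$ for some $n\ge j$.

The clopen halfspace $H=\{(x,t)\in P:x_n=0\}$ projects onto $E_n$, and its complement projects onto $F_n$. Thus $f[H]=E$ and $f[P\setminus H]=F$, which is (b).
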